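\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\calclayout

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{rem}{Remark}

\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\ms}{\mathsf}
\newcommand{\on}{\operatorname}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\w}[1]{\wedge^{\!#1}\,}
\newcommand{\pr}{\on{pr}}

\title[Exact elgebroids via commuting frames]{Commuting frames and the classification of M-exact exceptional algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
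We give a short proof of the theorem of Bugden, Hul\'ik, Valach and Waldram that every M-exact $\ms E_{n(n)}\times\R^+$-algebroid, $n\in\{3,\dots,6\}$, is locally isomorphic to the exceptional tangent bundle. Solving $n$ ordinary differential equations produces a frame with constant structure coefficients, and these vanish because the degrees $-1,2,5$ of the frame vectors are all congruent to $-1$ modulo $3$. No fluxes, Bianchi identities or Poincar\'e lemma are needed. We also give a flux-free proof of the pullback theorem behind the classification of Leibniz parallelisable spaces.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{M-theory and exact algebroids}
The gauge symmetries of eleven-dimensional supergravity restricted to an $n$-dimensional manifold, $n\le 6$, are described by a Leibniz bracket on the exceptional tangent bundle $TM\oplus\w2T^*M\oplus\w5T^*M$ \cite{Hull,PW,Baraglia,CSW}. In \cite{BHVW} this bracket was characterised by axioms: locally, it is the only \emph{M-exact elgebroid}. This is the M-theory counterpart of the local triviality of exact Courant algebroids \cite{Severa}.

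The proof in \cite{BHVW} begins by classifying pairs of complementary Lagrangian and co-Lagrangian subspaces, in order to identify the bundle. The bracket then differs from the standard one by a tensor, and a calculation in components reduces this tensor to two fluxes $F_1$ and $F_4$. The Jacobi identity is evaluated to find their Bianchi identities, and finally the fluxes are gauged away using the Poincar\'e lemma. The later treatments of type IIB \cite{BHVW2}, type IIA \cite{HV} and $n=7$ \cite{HMVW} follow the same route.

\subsection{Splitting theorems}
A different approach to local questions is familiar from Poisson geometry, where one straightens commuting vector fields one at a time. This is how the splitting theorems for Poisson manifolds \cite{Weinstein} and Lie algebroids \cite{Fernandes} are proved. Lima \cite{Lima} has recently developed this method for general Leibniz (Loday) algebroids and applied it to Courant algebroids. Another tool is the derivation generated by a lift of the Euler vector field, as in \cite{BLM} and again in \cite{Lima}. We borrow both ideas.

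\subsection{Summary of results}
We reprove the classification of M-exact elgebroids (Theorem \ref{thm:class}) in its full generality. The argument rests on two observations. First, the isotropic frame vectors $e_1,\dots,e_n$ lifting a basis of the tangent space can be straightened without leaving the class of $\ms E_{n(n)}\times\R^+$-frames, so that they commute with the entire frame. Second, the section $x^ie_i$ then grades the frame in a way that leaves no room for a nonzero bracket.

The only linear algebra required is the normal form of $\on{Ker}\rho$ at a single point, which we prove by a dimension count. From the literature we take only the definitions, namely the explicit form of the representations and the exceptional tangent bundle itself.

In \cite{BHVW} the flux calculation is used a second time, to prove a theorem on pullbacks. We remove it from that proof as well (Theorem \ref{thm:action}). Both theorems are due to \cite{BHVW}; our contribution is the proofs.

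\subsection{Outline of the paper}
Sections \ref{sec:data} and \ref{sec:elg} recall the group data and the axioms. The classification is proved in Section \ref{sec:class}, and pullbacks are discussed in Section \ref{sec:pull}. The Appendix contains the linear algebra and the proof of the pullback theorem.

\subsection{Notation}
We follow the conventions of \cite{BHVW}. A representation and its associated bundle share one symbol, $W^\circ$ is the annihilator of a subspace $W$, and equivariant maps are indicated by their target, as in $(u\otimes v)_N$. Repeated indices are summed over.

\section{Exceptional group data set}\label{sec:data}
\subsection{Representations}
Fix $n\in\{3,\dots,6\}$, and put $\ms G:=\ms E_{n(n)}\times\R^+$ and $T:=\R^n$. We need two representations of $\ms G$ \cite{CSW,BHVW}, which decompose under $\mf{gl}(T)\subset\mf g$ as
\[E=T\oplus V,\quad V:=\w2T^*\oplus\w5T^*,\qquad N=T^*\oplus\w4T^*\oplus(T^*\otimes\w6T^*).\]
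We write $\pr\colon E\to T$ for the projection along $V$. The action of $\mf g$ on $E$ is recalled in Appendix \ref{ap:alg}.

There are equivariant maps $S^2E\to N$ and $N\to S^2E$. The first is surjective, and for $u=X+\sigma_2+\sigma_5$ it reads
\begin{equation}\label{eq:N}
(u\otimes u)_N=2\,i_X\sigma_2+(2\,i_X\sigma_5-\sigma_2\wedge\sigma_2)+2\,j\sigma_2\wedge\sigma_5,
\end{equation}
with $(j\sigma_2\wedge\sigma_5)(Y):=(i_Y\sigma_2)\wedge\sigma_5$. The second has (partial) duals $S^2E^*\to N^*$ and $E^*\otimes N\to E$. For $\xi\in T^*=V^\circ$, and $m\in N$ with 1- and 4-form parts $m_1$ and $m_4$, one has
\begin{equation}\label{eq:wedge}
(\xi\otimes m)_E=\xi\wedge m_1+\xi\wedge m_4.
\end{equation}
The data are \emph{admissible}, meaning that the formula
\[\pi(\xi\otimes u)v:=\la\xi,v\ra u-(\xi\otimes(u\otimes v)_N)_E\]
defines an element $\pi(\xi\otimes u)\in\mf g$ for all $\xi\in E^*$ and $u\in E$.

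\subsection{Isotropy and coisotropy}
\begin{defn}
Call $W\subset E$ \emph{isotropic} when $(W\otimes W)_N=0$, and \emph{coisotropic} when $(W^\circ\otimes W^\circ)_{N^*}=0$, or equivalently $(W^\circ\otimes N)_E\subset W$. Minimal coisotropic subspaces are called \emph{co-Lagrangian}.
\end{defn}
By \eqref{eq:N} and \eqref{eq:wedge}, $T$ is isotropic and $V$ is coisotropic.
\begin{prop}\label{prop:orbit}
Every coisotropic subspace of $E$ of codimension $n$ is of the form $g\cdot V$ with $g\in\ms G$.
\end{prop}
This is known \cite{BK,BHVW}. We give a direct proof in Appendix \ref{ap:orbit}.
\begin{cor}\label{cor:colag}
A coisotropic $W\subset E$ of codimension $n$ satisfies $(W^\circ\otimes N)_E=W$ and is co-Lagrangian.
\end{cor}
\begin{proof}
We may take $W=V$, and then the equality follows from \eqref{eq:wedge}. If $W'\subset W$ is coisotropic, then $W=(W^\circ\otimes N)_E\subset(W'^\circ\otimes N)_E\subset W'$.
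\end{proof}

\section{Elgebroids}\label{sec:elg}
Consider a principal $\ms G$-bundle over $M$, with associated bundles $E$ and $N$. A local section of the principal bundle is called a \emph{$\ms G$-frame}. It identifies sections of $E$ with functions valued in the representation $E$.

\begin{defn}[\cite{BHVW}]
An \emph{elgebroid} structure on these bundles is an $\R$-bilinear bracket on $\Gamma(E)$, a bundle map $\rho\colon E\to TM$ and an $\R$-linear map $\mc D\colon\Gamma(N)\to\Gamma(E)$ obeying
\begin{align}
[u,[v,w]]&=[[u,v],w]+[v,[u,w]],\label{eq:jacobi}\\
[u,fv]&=f[u,v]+(\rho(u)f)v,\label{eq:anchor}\\
[u,v]+[v,u]&=\mc D(u\otimes v)_N,\label{eq:sym}\\
\mc D(fm)&=f\mc Dm+(\hat df\otimes m)_E,\label{eq:diff}
\end{align}
for $u,v,w\in\Gamma(E)$, $m\in\Gamma(N)$, $f\in C^\infty(M)$, with $\hat df:=\rho^t(df)$. In addition, $[u,\cdot]$ must preserve the $\ms G$-structure: in any $\ms G$-frame it is the sum of $\rho(u)$ and a $\mf g$-valued function.

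The elgebroid is \emph{M-exact} if $\dim M=n$ and the sequence $T^*M\otimes N\to E\xrightarrow{\rho}TM\to0$, with first map $\xi\otimes m\mapsto(\rho^t\xi\otimes m)_E$, is exact.
\end{defn}
An isomorphism of elgebroids is a bundle isomorphism respecting the $\ms G$-structures, anchors and brackets. It then respects $\mc D$ too, by \eqref{eq:sym} and the surjectivity of $S^2E\to N$.

\begin{lem}\label{lem:basic}
In any elgebroid $\on{Ker}\rho$ is coisotropic at each point, and
\begin{align}
\rho([u,v])&=[\rho(u),\rho(v)],\label{eq:morphism}\\
[fu,v]&=f[u,v]-\pi(\hat df\otimes u)v.\label{eq:first}
\end{align}
\end{lem}
\begin{proof}
Replacing $w$ by $fw$ in \eqref{eq:jacobi} and expanding with \eqref{eq:anchor} gives \eqref{eq:morphism}. For \eqref{eq:first}, write $[fu,v]=-[v,fu]+\mc D(f(u\otimes v)_N)$ and use \eqref{eq:anchor}--\eqref{eq:diff}. Applying $\rho$ to \eqref{eq:first} and using \eqref{eq:morphism}, we get $\rho((\hat df\otimes(u\otimes v)_N)_E)=0$. This is coisotropy, since the covectors $\hat df$ span $(\on{Ker}\rho)^\circ$.
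\end{proof}

\begin{example}[\emph{Exceptional tangent bundle} \cite{Hull,PW,CSW}]\label{ex:etb}
The model M-exact elgebroid over an open set $M\subset\R^n$ is $TM\oplus\w2T^*M\oplus\w5T^*M=M\times E$. The coordinate trivialisation is a $\ms G$-frame, the anchor is $\pr$, and
\begin{equation}\label{eq:bracket}
[X+\sigma_2+\sigma_5,X'+\sigma_2'+\sigma_5']=\mc L_X(X'+\sigma_2'+\sigma_5')-i_{X'}(d\sigma_2+d\sigma_5)-\sigma_2'\wedge d\sigma_2.
\end{equation}
Note that the bracket of any two constant sections is zero.
\end{example}

\section{Classification of M-exact elgebroids}\label{sec:class}
Fix a basis $e_\alpha$ of the representation $E$, consisting of the standard basis $e_1,\dots,e_n$ of $T$ followed by bases of $\w2T^*$ and $\w5T^*$. A $\ms G$-frame turns these vectors into sections, which we also denote by $e_\alpha$.

\subsection{Straightening}
The following is a version, for $\ms G$-frames, of the inductive step in \cite{Fernandes,Lima}.

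\begin{lem}\label{lem:straight}
Let $E\to M$ be an elgebroid and $k\le n$. Any $\ms G$-frame at a point $p$, with $\rho(e_1),\dots,\rho(e_k)$ linearly independent, extends to a $\ms G$-frame near $p$ such that
\[[e_i,e_\alpha]=0\qquad\text{for all $i\le k$ and all $\alpha$.}\]
\end{lem}
\begin{proof}
We use induction on $k$. For $k=0$ any extension will do. Suppose we have an extension with $[e_i,e_\alpha]=0$ for $i<k$. Since $T$ is isotropic, \eqref{eq:sym} shows that the bracket is skew-symmetric on $e_1,\dots,e_k$. Hence
\[[e_i,e_j]=0\qquad\text{for all } i,j\le k.\]
By \eqref{eq:morphism} the vector fields $\rho(e_1),\dots,\rho(e_k)$ commute, so there are coordinates on a cube centred at $p$ with $\rho(e_i)=\partial_i$ for $i\le k$. In our frame,
\[[e_i,\cdot]=\partial_i\quad(i<k),\qquad [e_k,\cdot]=\partial_k+a,\]
where $a$ is a $\mf g$-valued function with $ae_j=0$ for $j\le k$. These $k$ operators commute by \eqref{eq:jacobi}, so $a$ is independent of $x^1,\dots,x^{k-1}$. Let $g$ be the $\ms G$-valued solution of
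\[\partial_kg+ag=0,\qquad g|_{x^k=0}=1.\]
By uniqueness of solutions, $g$ is independent of $x^1,\dots,x^{k-1}$, and $ge_j=e_j$ for $j\le k$. Thus the $\ms G$-frame $ge_\alpha$ has the same value at $p$ and the same first $k$ sections as the old one, and it is annihilated by $[e_1,\cdot],\dots,[e_k,\cdot]$.
\end{proof}

\subsection{The classification}
\begin{thm}\label{thm:class}
Every point in the base of an M-exact elgebroid has a neighbourhood over which the elgebroid is isomorphic to the exceptional tangent bundle.
\end{thm}
\begin{proof}
At a given point $p$, the kernel of $\rho$ is coisotropic of codimension $n$. By Proposition \ref{prop:orbit} there is a $\ms G$-frame at $p$ in which this kernel is $V$. Extend it by Lemma \ref{lem:straight} with $k=n$. The vector fields $\rho(e_1),\dots,\rho(e_n)$ then commute, so on a coordinate cube centred at $p$ we have
\[\rho(e_i)=\partial_i,\qquad [e_i,\cdot]=\partial_i,\qquad i=1,\dots,n.\]

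\emph{The structure is constant.} Equations \eqref{eq:morphism} and \eqref{eq:jacobi} give
\[[\partial_i,\rho(e_\alpha)]=0,\qquad \partial_i[e_\alpha,e_\beta]=0.\]
So the anchor is constant, and hence equal to its value $\pr$ at $p$. Also, the bracket of two constant sections is constant.

\emph{Constant sections commute.} Put $\epsilon:=x^ie_i$. For a constant section $v=X+\sigma_2+\sigma_5$, equations \eqref{eq:first}, \eqref{eq:N} and \eqref{eq:wedge} give
\[[\epsilon,v]=-\pi(\hat dx^i\otimes e_i)v=-X+dx^i\wedge i_{e_i}(\sigma_2+\sigma_5)=-X+2\sigma_2+5\sigma_5.\]
Thus $[\epsilon,e_\alpha]=d_\alpha e_\alpha$ (no sum), with $d_\alpha\in\{-1,2,5\}$. By \eqref{eq:jacobi}, the constant section $[e_\alpha,e_\beta]$ satisfies
\[[\epsilon,[e_\alpha,e_\beta]]=(d_\alpha+d_\beta)[e_\alpha,e_\beta].\]
But $d_\alpha+d_\beta\equiv1\pmod 3$, whereas all eigenvalues of $[\epsilon,\cdot]$ on constant sections are $\equiv-1\pmod3$. Therefore $[e_\alpha,e_\beta]=0$.

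By \eqref{eq:anchor} and \eqref{eq:first}, the bracket of arbitrary sections is now determined:
\[[fe_\alpha,he_\beta]=f(\rho(e_\alpha)h)e_\beta-h\,\pi(\hat df\otimes e_\alpha)e_\beta,\qquad\rho=\pr.\]
The same formula holds for the exceptional tangent bundle of the cube, as its constant sections also commute. Hence our $\ms G$-frame is the required isomorphism.
\end{proof}

\begin{rem}
Once $\on{Ker}\rho$ is in normal form at one point, the proof uses only that $T$ is isotropic and that no sum of two degrees $d_\alpha$ is again a degree. The degrees are the eigenvalues of the Lie derivative along $x^i\partial_i$ on constant sections of the model. They are $-1,1$ for exact Courant algebroids and lie in $\{-1,1,3,5\}$ for IIB-exact elgebroids. Since these numbers are odd, the same argument gives the local classifications of \cite{Severa} and \cite{BHVW2}, provided one quotes the corresponding analogue of Proposition \ref{prop:orbit}.
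\end{rem}

\section{Pullbacks}\label{sec:pull}
An \emph{elgebra} is an elgebroid $E$ over a point. An \emph{action} of $E$ on a manifold $M$ is a linear, bracket-preserving map $\chi\colon E\to\Gamma(TM)$. It is \emph{transitive} if each $\chi_p\colon E\to T_pM$ is onto, and its \emph{stabilisers} are the subspaces $\on{Ker}\chi_p$.

\begin{defn}
The \emph{pullback} defined by an action $\chi$, if it exists, is the elgebroid structure on $M\times E$ with the product $\ms G$-structure and anchor $\chi$, whose bracket and operator $\mc D$ agree on constant sections with those of the elgebra.
\end{defn}

\begin{thm}\label{thm:action}
Let $\chi$ be a transitive action of an elgebra on a manifold of dimension $n$. Then the pullback exists and is M-exact if and only if all stabilisers are co-Lagrangian of codimension $n$.
\end{thm}

This theorem of \cite{BHVW} has a close analogue in \cite{Inverso}. The difficulty is to show that the Jacobiator is a tensor, which \cite{BHVW} does by calculating with the flux-twisted bracket. In Appendix \ref{ap:action} we deduce it from a symmetry of the Jacobiator instead.

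The description of Leibniz parallelisable spaces in \cite{BHVW}, and the compatibility of Poisson--Lie U-duality with supergravity shown there, depend on the flux calculation only through Theorems \ref{thm:class} and \ref{thm:action}. They can therefore be obtained without it.

\appendix
\section{Linear algebra and remaining proofs}
\subsection{Algebra}\label{ap:alg}
We have \cite{CSW,BHVW}
\[\mf g=\R\oplus\mf{gl}(T)\oplus\w3T^*\oplus\w6T^*\oplus\w3T\oplus\w6T.\]
On $E$, the summand $\R$ acts by scalars and $\mf{gl}(T)$ acts tensorially. Forms $a_3,a_6$ and multivectors $w_3,w_6$ act on $u=X+\sigma_2+\sigma_5$ by
\begin{equation}\label{eq:act}
\begin{aligned}
a_3\cdot u&=i_Xa_3+a_3\wedge\sigma_2,&\qquad a_6\cdot u&=i_Xa_6,\\
w_3\cdot u&=i_{w_3}(\sigma_2+\sigma_5),& w_6\cdot u&=-i_{w_6}\sigma_5.
\end{aligned}
\end{equation}
With $T$ and $T^*$ interchanged, \eqref{eq:act} and \eqref{eq:N} also describe the action on $E^*$ and the map $S^2E^*\to N^*$, up to nonzero constant factors in the individual terms.

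\subsection{Proof of Proposition \ref{prop:orbit}}\label{ap:orbit}
\begin{proof}
We show that any isotropic $W\subset E$ of dimension $n$ can be moved to $T$ by $\ms G$. The argument is insensitive to nonzero constants in \eqref{eq:N} and \eqref{eq:act}. Applied in $E^*$, it therefore moves the annihilator of a coisotropic subspace of codimension $n$ to $T^*=V^\circ$, as required.

Move $W$ by $\ms G$ so that $U:=\pr(W)$ has the largest possible dimension. Put $K:=W\cap V$ and $k:=\dim K$, which is also the dimension of $U^\circ\subset T^*$. Then
\begin{equation}\label{eq:max}
\pr(a\cdot\sigma)\in U\qquad\text{for all } a\in\mf g,\ \sigma\in K.
\end{equation}
Otherwise, for small $t\ne0$, the space $\pr(e^{ta}W)$ would be larger than $U$, since it contains vectors close to a basis of $U$ as well as the vector $t^{-1}\pr(e^{ta}\sigma)$, which is close to $\pr(a\cdot\sigma)$.

We claim that $k=0$. Let $\sigma=\sigma_2+\sigma_5\in K$ and $X\in U$. By \eqref{eq:N}, isotropy gives $i_X\sigma_2=0$, and also $i_X\sigma_5=0$ if $\sigma_2=0$. So $\sigma\mapsto\sigma_2$ maps $K$ to $\w2U^\circ$, with kernel contained in $\w5U^\circ$. Hence
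\[k\le\tbinom k2+\tbinom k5.\]
Suppose $k>0$. The inequality forces $k\ge3$. If some $\sigma\in K$ had $\sigma_2(Y,Z)\neq0$ for some $Y,Z\in T$, then \eqref{eq:max} with $a=X\wedge Y\wedge Z$ would put every $X\in T$ in $U+\R Y+\R Z$, giving $k\le2$. Thus $K\subset\w5U^\circ$ and $k\le\binom k5$. This leaves only $k=n=6$ and $U=0$, which contradicts \eqref{eq:max} with $a=w_6\neq0$.

So $W$ is a graph $\{X+\phi_2(X)+\phi_5(X)\mid X\in T\}$. Isotropy gives $i_X\phi_2(X)=0$, that is, $\phi_2(X)=i_Xa_3$ for a 3-form $a_3$. Applying $e^{-a_3}$, we may assume $\phi_2=0$. Isotropy now gives $i_X\phi_5(X)=0$, so $\phi_5(X)=i_Xa_6$ for a 6-form $a_6$, and $e^{-a_6}W=T$.
\end{proof}

This completes the proof of Theorem \ref{thm:class}. The rest of the Appendix is needed only for pullbacks.

\subsection{A vanishing lemma}
By \eqref{eq:act},
\[\mf s:=\{a\in\mf g\mid a\cdot E\subset V\}=\R c\oplus\w3T^*\oplus\w6T^*,\]
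where $c\in\R\oplus\mf{gl}(T)$ acts on $T$, $\w2T^*$, $\w5T^*$ as $0$, $1$, $2$. The next lemma is the flux-free special case of the algebraic calculation in \cite{BHVW}.

\begin{lem}\label{lem:van}
Let $A\colon E\to\mf s$ and $B\colon N\to E$ be linear maps with
\begin{equation}\label{eq:lin}
A(v)w+A(w)v=B(v\otimes w)_N\qquad\text{for all }v,w\in E.
\end{equation}
If $A$ vanishes on $T$, then $A=0$.
\end{lem}
\begin{proof}
Let $\sigma_2\ne0$ be decomposable and write $A(\sigma_2)=\lambda c+a_3+a_6$. Taking $v=w=\sigma_2$ gives $\lambda=0$. Taking $v=\sigma_2$ and $w=X$ with $i_X\sigma_2=0$ gives $i_Xa_3=i_Xa_6=0$. Such $X$ form a subspace of codimension $2$, so $a_3=a_6=0$. Hence $A$ vanishes on $\w2T^*$, and so $B$ vanishes on $\w4T^*=(\w2T^*\otimes\w2T^*)_N$.

Now $A(\sigma_5)X=B(i_X\sigma_5)=0$ for all $X\in T$, so $A(\sigma_5)\in\R c$. Taking $v=w=\sigma_5$ gives $A(\sigma_5)=0$.
\end{proof}

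\subsection{Proof of Theorem \ref{thm:action}}\label{ap:action}
\begin{proof}
Necessity follows from Lemma \ref{lem:basic} and Corollary \ref{cor:colag}. For sufficiency, denote the operations of the elgebra by $[\cdot,\cdot]_0$ and $\mc D_0$. On $M\times E$ put $\rho:=\chi$ and
\[[u,v]:=[u,v]_0+\rho(u)v-\pi(\hat du)v,\qquad\mc Dm:=\mc D_0m+(\hat dm)_E.\]
Axioms \eqref{eq:anchor}--\eqref{eq:diff}, and with them \eqref{eq:first}, hold by inspection. The $\ms G$-structure is preserved by admissibility, and exactness follows from Corollary \ref{cor:colag}. Since $\chi$ preserves brackets,
\[\rho([u,v])-[\rho(u),\rho(v)]=\rho\big((\hat du\otimes(\,\cdot\otimes v)_N)_E\big),\]
where the dot stands for the $E$-factor of $\hat du$. This vanishes by coisotropy, so \eqref{eq:morphism} holds. It remains to prove \eqref{eq:jacobi}, that is, the vanishing of
\[R(u,v):=[L_u,L_v]-L_{[u,v]},\qquad L_u:=[u,\cdot].\]
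As $R(u,v)w=0$ for constant $u,v,w$, it is enough to show that this expression is a tensor.

\emph{Third slot.} By \eqref{eq:morphism} and the preservation of the $\ms G$-structure, $R(u,v)$ is multiplication by a $\mf g$-valued function. Moreover $\rho\circ R(u,v)=0$, by \eqref{eq:morphism} and the Jacobi identity for vector fields.

\emph{Second slot} (cf.\ \cite{Lima}). Put $f':=\rho(u)f$. The operator $L_u$ acts on all associated bundles and preserves $\pi$, and \eqref{eq:morphism} gives $L_u\hat df=\hat df'$. Using \eqref{eq:first} in the form $L_{fv}=fL_v-\pi(\hat df\otimes v)$, we find that both $[L_u,L_{fv}]-f[L_u,L_v]$ and $L_{[u,fv]}-fL_{[u,v]}$ are equal to
\[f'L_v-\pi(\hat df'\otimes v)-\pi(\hat df\otimes[u,v]).\]
Hence $R(u,fv)=fR(u,v)$.

\emph{First slot.} Axiom \eqref{eq:sym} gives
\begin{align}
R(u,v)w+R(u,w)v&=(L_u\mc D-\mc DL_u)(v\otimes w)_N,\label{eq:R1}\\
R(u,v)+R(v,u)&=-L_{\mc D(u\otimes v)_N}.\label{eq:R2}
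\end{align}
Fix $f$ and put $\Delta(u,v):=R(fu,v)-fR(u,v)$. By \eqref{eq:R2} and linearity in the second slot,
\[\Delta(u,v)=P(u\otimes v)_N,\qquad Pm:=fL_{\mc Dm}-L_{\mc D(fm)}.\]
Both $\Delta(u,v)$ and the left side of \eqref{eq:R1} are $C^\infty(M)$-linear in $v$. Since $S^2E\to N$ is onto, it follows that $P$ and $L_u\mc D-\mc DL_u$ are $C^\infty(M)$-linear. In particular $\Delta$ is a symmetric tensor which factors through $N$.

Now fix a point, and use Proposition \ref{prop:orbit} to choose a $\ms G$-frame there with $\on{Ker}\rho=V$. For every $u$, the map $A=\Delta(u,\cdot)$ takes values in $\mf s$, and by \eqref{eq:R1} it satisfies \eqref{eq:lin} for some $B$. Since $T$ is isotropic, $\Delta(T,T)=0$, so Lemma \ref{lem:van} gives $\Delta(T,E)=0$. By symmetry $\Delta(E,T)=0$, and a second application of the Lemma gives $\Delta=0$.
\end{proof}

\end{document}
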